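\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{observ}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\lca}{\mathsf{lca}}
\DeclareMathOperator{\mast}{\mathsf{mast}}
\DeclareMathOperator{\rmast}{\mathsf{rmast}}
\DeclareMathOperator{\ch}{\mathsf{ch}}
\newcommand{\bparagraph}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title{The Extremal Maximum Agreement Subtree Problem\\ up to an Additive Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mast(n)$ be the largest $k$ such that every two unrooted binary phylogenetic trees on the same $n$ leaves coincide on some $k$ of them. Markin showed that $\mast(n)=\Theta(\log n)$. We prove that $\mast(n)=\log_{1+\sqrt2}n+O(1)$. We also determine the order of growth for every fixed number of trees: it is $(\log n)^{1/d}$ for $2d$ trees and $(\log n/\log\log n)^{1/d}$ for $2d+1$ trees.
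\end{abstract}

\section{Introduction}
A maximum agreement subtree of two given trees can be computed in polynomial time~\cite{SW,Cole}. The question of how small it can be goes back to Kubicka, Kubicki and McMorris~\cite{KKM}, who placed $\mast(n)$ between constant multiples of $(\log\log n)^{1/2}$ and $\log n$. Steel and Sz\'ekely~\cite{SS} raised the lower bound to order $\log\log n$, Martin and Thatte~\cite{MT} to order $\sqrt{\log n}$, and Markin~\cite{Markin} to order $\log n$. The constants remained far apart. The argument in the arXiv version of~\cite{Markin} gives $\frac1{48}\log_2 n$ for large $n$, whereas a caterpillar and a balanced tree give an upper bound of about $2\log_2 n$. For the analogous quantity $\mast_r(n)$ with $r\ge3$ trees, Currie et al.~\cite{Currie} recently used hypergraph Ramsey numbers to obtain a lower bound that is an iterated logarithm.

In this work we find the optimal constant and bound the error term:
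\[
\mast(n)=\log_{1+\sqrt2}n+O(1)=(0.7864\ldots)\log_2 n+O(1).
\]
We first prove this when one tree is a caterpillar (Theorem~\ref{thm:cat}), using a construction counted by the Pell numbers. Next, we show that allowing two arbitrary trees increases the extremal number of leaves by at most a constant factor (Theorem~\ref{thm:main}). Finally, we determine the order of $\mast_r(n)$ for each fixed $r$ (Theorem~\ref{thm:many}); it is already sublogarithmic for three trees. We conjecture that our construction for two trees is exactly optimal, but we do not prove this (Remark~\ref{rem:exact}).

Several ideas come from earlier work. Aligning leaf orderings by a monotone subsequence is used in~\cite{SS,MT,Markin}. The decomposition along root paths, and the descent in Lemma~\ref{lem:many}(ii), follow Markin. Lemmas~\ref{lem:delannoy} and~\ref{lem:construction} are modeled on the cups--caps theorem and on the point sets without large convex polygons of Erd\H os and Szekeres~\cite{ES35,ES60}. Joining two combs from separated sets parallels a step in Suk's work on that problem~\cite{Suk}.

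\section{Preliminaries}
All trees are binary, with leaves bijectively labeled by a set $X$, and $T|Y$ denotes the restriction of $T$ to $Y\subseteq X$. A \emph{branch} of $T$ is the set of leaves on one side of an edge. We root a tree by subdividing an edge. In a rooted tree, the \emph{clade} of a node is the set of leaves below it, and $\lca(Y)$ is the lowest node whose clade contains $Y$. The branches are then the clades of non-root nodes and their complements. Two nodes are \emph{incomparable} if their clades are disjoint. The \emph{height} is the largest number of edges on a root-to-leaf path. Designating a left and a right child at each internal node gives a left-to-right \emph{leaf ordering}.

A \emph{root path} is a path from the root to a node $v$. Its \emph{pendant clades} are the clade of $v$ and the clades that hang off the path above $v$. They partition $X$ and are ordered along the path. We write $\log$ for $\log_2$, and put $\lambda:=1+\sqrt2$.

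\bparagraph{Agreement}
A set $Y$ is an \emph{agreement set} of $T_1,\dots,T_r$ if the trees $T_i|Y$ coincide as unrooted trees. It is a \emph{rooted agreement set} if they coincide as rooted trees, with left and right ignored. The largest sizes of such sets are $\mast(T_1,\dots,T_r)$ and $\rmast(T_1,\dots,T_r)$. Let $\mast_r(n)$ be the minimum of $\mast(T_1,\dots,T_r)$ over trees with $n$ leaves, and let $N_r(k)$ be the largest $n$ with $\mast_r(n)\le k$, where $N_r(0)=0$. By restriction, $\mast_r(n)\le k$ if and only if $n\le N_r(k)$. We omit the subscript when $r=2$. The numbers $N(k)$ are finite by~\cite{KKM}.

We use two classical results. By the Erd\H os--Szekeres theorem~\cite{ES35}, two linear orders on $n$ elements are equal or opposite on some $\lceil\sqrt n\rceil$ elements. Hence, after mirroring some of them, any $r$ rooted trees have the same leaf ordering on some set of at least $n^{1/2^{r-1}}$ leaves. By K\H onig's theorem, if at most $M$ marked cells of a matrix can be chosen in distinct rows and distinct columns, then at most $M$ lines (rows or columns) cover all marked cells.

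\bparagraph{Chains and combs}
Suppose that $X$ carries a linear order, which need not be the leaf ordering of $T$. We write $Y<Z$ if every element of $Y$ precedes every element of $Z$. A sequence $x_1<\dots<x_m$ is a \emph{chain} of $T$ if for each $i<m$ some branch $E_i$ contains $x_1,\dots,x_i$ and none of $x_{i+1},\dots,x_m$. These branches all contain $x_1$ and miss $x_m$, so they are nested: $E_1\subset\dots\subset E_{m-1}$. The chains are exactly the agreement sets of $T$ and the caterpillar that lists $X$ in increasing order. Let $\ch(T)$ be the largest length (number of leaves) of a chain.

If $T$ is rooted, the sequence is a \emph{left comb} if no $x_{i+1}$ is below $\lca(x_1,\dots,x_i)$. It is a \emph{right comb} if no $x_i$ is below $\lca(x_{i+1},\dots,x_m)$. Both kinds of combs are chains. Let $\alpha(Y)$ and $\beta(Y)$ be the largest lengths of a left and a right comb contained in $Y$.

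\begin{observ}\label{obs:join}
Let $Y_1<\dots<Y_p$, with $p\ge2$, be nonempty sets in distinct pendant clades of a root path, occurring along the path in this order or in its reverse. Then
\[\alpha(Y_1)+(p-2)+\beta(Y_p)\le\ch(T).\]
In particular, $\alpha(Y)+\beta(Z)\le\ch(T)$ if $Y<Z$ and $\lca(Y)$, $\lca(Z)$ are incomparable.
\end{observ}
Indeed, a left comb of $Y_1$, one leaf from each intermediate set, and a right comb of $Y_p$ together form a chain. The next observation is a converse.

\begin{observ}\label{obs:blocks}
Let $X$ be partitioned into blocks, each of which is both an interval and a clade. A chain that meets several blocks is a left comb within the first of them, is a right comb within the last, and has exactly one leaf in each of the others.
\end{observ}
\begin{proof}
Suppose that $x_i$ and $x_{i+1}$ lie in the same block $Z$. One of $E_i$ and $X\setminus E_i$ is a clade. This clade contains just one of $x_i,x_{i+1}$, so it is contained in $Z$. If it is $E_i$, then $Z$ is the first block and $x_{i+1}$ is not below $\lca(x_1,\dots,x_i)$. Otherwise $Z$ is the last block and $x_i$ is not below $\lca(x_{i+1},\dots,x_m)$.
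\end{proof}

\bparagraph{Systems}
A \emph{system} for rooted trees $T_1,\dots,T_r$ is a family of nonempty leaf sets $Y_1,\dots,Y_M$ whose least common ancestors are pairwise incomparable in each tree. Choose a representative of each $Y_i$. In a (rooted) agreement set of representatives, we may replace each representative by a rooted agreement set inside its $Y_i$, and the result is again a (rooted) agreement set. This gives the following.

\begin{observ}\label{obs:system}
Suppose that each member of a system contains a rooted agreement set with at least $\rho$ leaves. Then restricting the trees to the representatives divides both $\mast$ and $\rmast$ by at least $\rho$. In particular, if $\mast(T_1,\dots,T_r)\le k$, then $M\le N_r(\floor{k/\rho})$. For a system of two-element sets we may take $\rho=2$.
\end{observ}

\begin{observ}\label{obs:pairs}
If $r$ rooted trees on $n\ge2$ leaves have the same leaf ordering and heights at most $h$, then they have a system of at least $n/(3h^r)$ two-element sets.
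\end{observ}
\begin{proof}
Form $\floor{n/2}\ge n/3$ disjoint pairs of consecutive leaves. In each tree these pairs have distinct least common ancestors, with depths in $\{0,\dots,h-1\}$. Distinct nodes of equal depth are incomparable, so we take the pairs that share the most frequent vector of $r$ depths.
\end{proof}

\section{Agreement with a caterpillar}
Let $G(k)$ be the largest number of leaves of a tree $T$ with linearly ordered leaves and $\ch(T)\le k$. Thus $G(k)$ is the analogue of $N(k)$ when one tree is a caterpillar. The \emph{Pell numbers} are given by $P_0=0$, $P_1=1$ and $P_k=2P_{k-1}+P_{k-2}$. They satisfy $P_k\le\lambda^k$ and $P_k\sim\lambda^k/(2\sqrt2)$.

\begin{theorem}\label{thm:cat}
There is a constant $C_0$ such that $P_k\le G(k)\le C_0\lambda^k$ for all $k\ge1$.
\end{theorem}

We begin with the rooted version of the problem. Put $f(a,b)=0$ if $\min(a,b)\le0$, put $f(1,1)=1$, and otherwise put
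\[f(a,b)=f(a-1,b)+f(a,b-1)+f(a-1,b-1).\]
For $a,b\ge1$ these are the Delannoy numbers $f(a,b)=\sum_i2^i\binom{a-1}{i}\binom{b-1}{i}$. Summing the recurrence along diagonals gives
\begin{equation}\label{eq:pell}
\sum_{a+b=k+1}f(a,b)=P_k ,
\end{equation}
and the explicit formula gives
\begin{equation}\label{eq:fbound}
f(a,b)\le2^a\binom{a+b}{a}\le(11b/a)^a\qquad(1\le a\le b).
\end{equation}

\begin{lemma}\label{lem:delannoy}
If $\alpha(Y)\le a$ and $\beta(Y)\le b$, then $|Y|\le f(a,b)$.
\end{lemma}
\begin{proof}
We use induction on $|Y|$; the case $|Y|\le1$ is clear. If $|Y|\ge2$, then $a,b\ge2$. The children of $\lca(Y)$ split $Y$ into nonempty sets $A$ and $B$, where $\min Y\in A$. The leaf $\min Y$ extends every right comb of $B$, so $\beta(B)\le b-1$.

If $\max Y\in B$, then $\max Y$ extends every left comb of $A$. Hence $|Y|\le f(a-1,b)+f(a,b-1)$.

If $\max Y\in A$, then $\alpha(B)\le a-1$ as well. Choose $z\in B$. It extends every left comb of $\{x\in A:x<z\}$ and every right comb of $\{x\in A:x>z\}$. These two sets and $B$ therefore have at most $f(a-1,b)$, $f(a,b-1)$ and $f(a-1,b-1)$ leaves, respectively.
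\end{proof}

\bparagraph{Construction}
The second case of this proof can be made tight at every step. Define a rooted tree $D(a,b)$ with $f(a,b)$ ordered leaves as follows. If $\min(a,b)=1$, it is a single leaf. Otherwise take disjoint copies
\[A_1=D(a-1,b),\qquad B=D(a-1,b-1),\qquad A_2=D(a,b-1),\]
order their leaves so that $A_1<B<A_2$, and join them as $((A_1,A_2),B)$. Thus the middle block is attached above the parent of the two outer blocks.

\begin{lemma}\label{lem:construction}
The tree $D(a,b)$ has $\alpha\le a$, $\beta\le b$ and $\ch\le a+b-1$. Consequently $G(k)\ge P_k$.
\end{lemma}
\begin{proof}
We use induction on $a+b$; a single leaf satisfies the bounds. A left comb that starts in $A_2$ stays there, so it has at most $a$ leaves. A left comb that starts in $A_1$ or $B$ has at most $a-1$ leaves in that block, and we claim that it ends with its first leaf outside the block. Indeed, once it meets $B$ and another block, its least common ancestor is the root. Once it meets $A_1$ and $A_2$, it could only continue in $B$, whose leaves are too small. So $\alpha\le a$, and symmetrically $\beta\le b$. By Observation~\ref{obs:blocks}, a chain that meets several blocks has at most $(a-1)+1+(b-1)$ leaves. Chains within one block are covered by induction.

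Now take the blocks $D(1,k)<D(2,k-1)<\dots<D(k,1)$ and join them by any binary tree. By~\eqref{eq:pell} there are $P_k$ leaves. A chain within one block has at most $k$ leaves. By Observation~\ref{obs:blocks}, a chain from the $i$th block to the $j$th, where $i<j$, has at most $i+(j-i-1)+(k+1-j)=k$ leaves.
\end{proof}

\bparagraph{Upper bound}
We will cut an arbitrary tree into intervals that resemble the blocks $D(j,k-j)$. The resemblance will hold only inside the pendant clades of two root paths. The next lemma shows that this costs only a constant factor. Put $d_i:=\lceil\sqrt i/2\rceil-1$.

\begin{lemma}\label{lem:path}
Let $\ch(T)\le k=a+b$. Let $Y_1,\dots,Y_m$ be nonempty sets in distinct pendant clades of a root path, with $\alpha(Y_i)\le a$ and $\beta(Y_i)\le b$ for all $i$. Then
\[\sum_{i=1}^m|Y_i|\le\sum_{i=1}^{k^2}i\,\bigl(1+f(a-d_i,b)+f(a,b-d_i)\bigr).\]
\end{lemma}
\begin{proof}
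Take one leaf from each set. By the Erd\H os--Szekeres theorem at least $\sqrt m$ of them form a chain, so $m\le k^2$. Number the sets so that $|Y_1|\ge\dots\ge|Y_m|$. Fix $i$ and put $w=\floor{|Y_i|/i}$. It suffices to show that $w\le f(a-d_i,b)+f(a,b-d_i)$. For $i=1$ this follows from Lemma~\ref{lem:delannoy}, so assume that $i\ge2$ and $w\ge1$.

We select $w$ leaves from each of $Y_1,\dots,Y_i$ so that the selections occupy disjoint intervals. Scan $X$ in increasing order. As soon as a set not yet served has shown $w$ leaves since the previous cut, select those leaves and make a new cut. Each unserved set loses at most $w$ leaves per cut and has at least $iw$ leaves, so all $i$ sets are served.

Some $p\ge\sqrt i$ of the selections, say $Z_1<\dots<Z_p$, occur monotonically along the path. Observation~\ref{obs:join} gives $\alpha(Z_1)+\beta(Z_p)\le a+b-(p-2)$. Hence $\alpha(Z_1)\le a-d_i$ or $\beta(Z_p)\le b-d_i$, and Lemma~\ref{lem:delannoy} bounds $w$ as required.
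\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cat}]
The lower bound is Lemma~\ref{lem:construction}. For the upper bound, let $\ch(T)\le k$ and root $T$ arbitrarily. The \emph{level} of a leaf $x$ is the largest $j$ such that the leaves smaller than $x$ contain two left combs of length $j$ with incomparable least common ancestors. The two smallest leaves, for which there is no such $j$, have level $0$. Since $x$ extends at least one of the two combs, all levels are at most $k-1$.

Let $X_j$ be the set of leaves of level $j\ge1$, assume that it is nonempty, and put $X_j'=X_j\setminus\{\max X_j\}$. We choose two root-to-leaf paths.
\begin{itemize}
\item There are two left combs of length $j$ that precede $X_j$ and have incomparable least common ancestors $u,u'$. Let $\pi_1$ pass through $u$. A node off $\pi_1$ is either incomparable with $u$, or below $u$ and hence incomparable with $u'$. By Observation~\ref{obs:join}, its clade $K$ satisfies $\beta(K\cap X_j')\le k-j$.
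\item The nodes whose clades $K$ satisfy $\alpha(K\cap X_j')\ge j+1$ are pairwise comparable, since otherwise $\max X_j$ would have level greater than $j$. Let $\pi_2$ contain all these nodes.
\end{itemize}
Consider the maximal clades rooted off $\pi_1\cup\pi_2$. Each is a pendant clade of $\pi_1$ or $\pi_2$, and meets $X_j'$ in a set with $\alpha\le j$ and $\beta\le k-j$. Together these sets cover all but at most three leaves of $X_j$. Applying Lemma~\ref{lem:path} to each path gives
\[|X_j|\le3+2\sum_{i=1}^{k^2}i\,\bigl(1+f(j-d_i,k-j)+f(j,k-j-d_i)\bigr).\]
Summing over $j$ and using~\eqref{eq:pell}, we obtain
\[|X|\le2+3k+2\sum_{i=1}^{k^2}i\,\bigl(k+2\lambda^{k-d_i}\bigr).\]
This is $O(\lambda^k)$, because $\sum_{i\ge1}i\lambda^{-d_i}$ converges.
\end{proof}

\section{The value of $\mast(n)$}
We now remove the assumption that one of the trees is a caterpillar.

\begin{theorem}\label{thm:main}
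There is a constant $C$ such that $P_k\le N(k)\le CP_k$ for all $k\ge1$. Consequently,
\[\mast(n)=\log_{1+\sqrt2}n+O(1).\]
\end{theorem}

The proof has three steps. We show that large sets have large rooted agreement sets. We deduce that one of the trees is close to a caterpillar on a constant fraction of the leaves. We then replace that tree by a true caterpillar.

\begin{lemma}\label{lem:rooted}
There is a constant $\delta\in(0,1)$ with the following property. If $T,S$ are rooted trees with $\mast(T,S)\le k$, then every set of more than $2^{k/10}$ leaves contains a rooted agreement set of more than $\delta k$ leaves.
\end{lemma}
\begin{proof}
Fix $k$. For $1\le a\le k$, let $R(a)$ be the largest number of leaves of a pair of rooted trees with the same leaf ordering, $\mast\le k$ and $\rmast\le a$. Then $R(1)=1$.

Take such a pair $T,S$ with $a\ge2$, and let $h$ be the larger height, say that of $T$. Choose one leaf from each of the $h+1$ pendant clades of a longest root path of $T$. Ordered from bottom to top, these leaves form a left comb of $T$. Among them, left combs of $S$ are rooted agreement sets and right combs of $S$ are agreement sets. So $h<f(a,k)$ by Lemma~\ref{lem:delannoy}. Observations~\ref{obs:system} and~\ref{obs:pairs} now give
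\[R(a)\le3f(a,k)^2R(\floor{a/2}).\]
The function $t\log(11k/t)$ increases on $(0,k]$. Iterating and using~\eqref{eq:fbound}, we get
\[\log R(a)\le\sum_{0\le i<\log a}\Bigl(\log3+\frac{2a}{2^i}\log\frac{11k\,2^i}{a}\Bigr)\le c\,a\log\frac{11k}{a}\]
for an absolute constant $c$. Without the assumption on leaf orderings, a pair has at most $R(a)^2$ leaves. It remains to choose $\delta$ with $2c\,\delta\log(11/\delta)\le1/10$.
\end{proof}

\begin{lemma}\label{lem:spine}
There is a constant $C_1$ with the following property. Let $T,S$ be rooted trees on $n\ge C_1$ leaves with $\mast(T,S)\le k$. Then there are a set $X'$ of at least $n/C_1$ leaves and a root path in one of the trees such that each pendant clade of the path contains at most $k^22^{k/10}$ leaves of $X'$.
\end{lemma}
\begin{proof}
Put $M=N(\floor{1/\delta})$, $L=2M$ and $C_1=4L^2$. Call a node \emph{heavy} if its clade has more than $n/L$ leaves. The maximal clades with at most $n/L$ leaves partition $X$. Call them \emph{rows} in $T$ and \emph{columns} in $S$, and call the intersection of a row and a column a \emph{cell}.

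A cell is \emph{large} if it has more than $2^{k/10}$ leaves. Large cells in distinct rows and distinct columns form a system. By Lemma~\ref{lem:rooted} and Observation~\ref{obs:system}, such a system has at most $M$ members. So at most $M$ lines cover all large cells. Discard these lines, losing at most $Mn/L=n/2$ leaves.

Each tree has fewer than $L$ minimal heavy nodes. For each of them, take the root path to one of its children. Every row or column is a pendant clade of one of these paths. Hence there are a path $\pi_T$ in $T$, a path $\pi_S$ in $S$, and a set $Y$ of at least $n/(2L^2)$ remaining leaves whose rows are pendant clades of $\pi_T$ and whose columns are pendant clades of $\pi_S$.

Suppose that $k^2+1$ leaves of $Y$ lie in distinct rows and distinct columns. Then $k+1$ of them occur in equal or opposite orders along the two paths and form an agreement set, which is impossible. So at most $k^2$ lines cover $Y$. By symmetry, assume that the rows among these lines contain at least half of $Y$, and let $X'$ be the part of $Y$ in these rows. Each column meets $X'$ in at most $k^2$ cells, none of which is large. Thus $X'$ and $\pi_S$ are as required.
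\end{proof}

The pendant clades of this path order $X'$ up to ties. Breaking the ties may create long chains that are not agreement sets. We prevent this by deleting some leaves first.

\begin{lemma}\label{lem:ties}
Let $T,S$ be rooted trees with $\mast(T,S)\le k$, where $k\ge2$. Suppose that each pendant clade of some root path of $S$ contains at most $s$ leaves of a set $X'$, where $s\ge1$. Then
\[|X'|\le2G(k+2)+16k^3s^3N(\floor{k/2}).\]
\end{lemma}
\begin{proof}
Put $n=|X'|$ and $q=8k^3s^2$. We may assume that $n>q$. Replace $T$ by $T|X'$. Call the intersections of $X'$ with the given pendant clades \emph{columns}, number them along the path, and let $\gamma(x)$ be the number of the column of $x$. Order $X'$ so that $\gamma$ is nondecreasing. A chain of $T$ is \emph{strict} if its leaves lie in distinct columns. Strict chains are agreement sets, so they have at most $k$ leaves.

Every root path of $T$ has at most $k^2s$ nodes. Otherwise we could choose more than $k^2$ leaves in distinct pendant clades and distinct columns, and $k+1$ of them would form a strict chain. Call a node of $T$ \emph{big} if its clade has more than $q$ leaves. There are fewer than $n/q$ minimal big nodes, and hence at most $k^2sn/q$ big nodes. A \emph{top branch} is the clade of a child of a big node, or the complement of such a clade. There are at most $4k^2sn/q$ top branches. The maximal clades with at most $q$ leaves are called \emph{blocks}. If a branch is not a top branch, then it or its complement is contained in a block.

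\smallskip\noindent\emph{First deletion.}
Suppose that $t$ blocks contain two leaves of the same column, and choose one such pair in each. A column meets at most $s$ blocks, so at least $t/s$ of the pairs lie in distinct columns. These pairs form a system, and Observation~\ref{obs:system} gives $t\le sN(\floor{k/2})$. Delete the $t$ blocks, losing at most $qsN(\floor{k/2})$ leaves.

\smallskip\noindent\emph{Second deletion.}
The following definitions refer to all of $X'$, including deleted leaves, and we count $X'$ itself as a branch. For a branch $E$, an \emph{$E$-chain} is a sequence $y_1,\dots,y_j$ with $\gamma(y_1)<\dots<\gamma(y_j)$ for which there are branches $F_1\subset\dots\subset F_j\subseteq E$ with $y_i\in F_i\setminus F_{i-1}$, where $F_0=\emptyset$. It is a strict chain, so $j\le k$. For each top branch $E$ and each $j$ for which an $E$-chain of length $j$ exists, let $\tau(E,j)$ be the least possible value of $\gamma(y_j)$. Delete all the columns $\tau(E,j)$. This loses at most $ks\cdot4k^2sn/q=n/2$ leaves.

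\smallskip\noindent\emph{Surviving chains.}
Let $x_1<\dots<x_m$ be a chain of surviving leaves, with branches $E_1\subset\dots\subset E_{m-1}$, and put $E_m=X'$. We claim that $m\le k+2$.

Call an index $i<m$ \emph{exceptional} if $\gamma(x_i)=\gamma(x_{i+1})$ and $E_i$ is not a top branch. In this case $x_i$ and $x_{i+1}$ lie in different blocks, by the first deletion. If $E_i$ is contained in a block, then $x_{i+1}$ is the first leaf of the chain outside the block of $x_1$. If the complement of $E_i$ is contained in a block, then $x_i$ is the last leaf of the chain outside the block of $x_m$. So at most two indices are exceptional.

We construct, for $i=1,\dots,m$, an $E_i$-chain that ends in a column numbered at most $\gamma(x_i)$ and whose length is $i$ minus the number of exceptional indices smaller than $i$. For $i=1$ take $x_1$. Given such a chain for $i<m$, of length $j$, there are three cases.
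\begin{itemize}
\item If $i$ is exceptional, keep the chain. It is also an $E_{i+1}$-chain.
\item If $\gamma(x_i)<\gamma(x_{i+1})$, append $x_{i+1}\in E_{i+1}\setminus E_i$.
\item Otherwise $E_i$ is a top branch and $\tau(E_i,j)\le\gamma(x_i)$. The inequality is strict, because $x_i$ survived the second deletion. Replace the chain by an $E_i$-chain of length $j$ that ends in column $\tau(E_i,j)$, and append $x_{i+1}$.
\end{itemize}
The final chain is strict and has at least $m-2$ leaves, which proves the claim.

At most $G(k+2)$ leaves therefore survive, so $n/2-qsN(\floor{k/2})\le G(k+2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:cat} gives $N(k)\ge G(k)\ge P_k$. For $k\ge2$, root an extremal pair of trees and apply Lemma~\ref{lem:spine}, then Lemma~\ref{lem:ties} with $s=k^22^{k/10}$, and then Theorem~\ref{thm:cat}. This gives
\[N(k)\le C_1\Bigl(2G(k+2)+16k^92^{3k/10}N(\floor{k/2})\Bigr),\qquad G(k+2)\le C_0\lambda^{k+2};\]
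the first bound is trivial if $N(k)<C_1$. Writing $\nu_k=N(k)/\lambda^k$, we obtain
\[\nu_k\le2C_0C_1\lambda^2+16C_1k^92^{3k/10}\lambda^{-k/2}\,\nu_{\floor{k/2}}.\]
Since $2^{3/10}<\lambda^{1/2}$, the coefficient of $\nu_{\floor{k/2}}$ is at most $1/2$ for all large $k$. By induction $\nu_k$ is bounded, so $N(k)=O(P_k)$. The formula for $\mast(n)$ follows because $\mast(n)=\min\{k:N(k)\ge n\}$.
\end{proof}

\begin{remark}\label{rem:exact}
The constant $C$ given by this proof is large. We conjecture that $N(k)=P_k$ for every $k$. This is trivial for $k\le2$. For $k=3$ it holds because $P_3=5$ and any two trees on six leaves share a quartet, as noted by Bandelt and Dress~\cite{BD} (see also~\cite{Currie}). We have not proved it for $k\ge4$, even when one tree is a caterpillar.
\end{remark}

\section{Three or more trees}
The notions of the previous sections also give the order of growth for more trees. In this section the implied constants depend on the number of trees.

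\begin{theorem}\label{thm:many}
For every fixed $d\ge1$,
\[\mast_{2d}(n)=\Theta\bigl((\log n)^{1/d}\bigr)\qquad\text{and}\qquad\mast_{2d+1}(n)=\Theta\Bigl(\Bigl(\frac{\log n}{\log\log n}\Bigr)^{1/d}\Bigr).\]
\end{theorem}

Again we start with the case in which one tree is a caterpillar. Let $G_m(k)$ be the largest size of a linearly ordered set carrying $m$ trees that have no common chain with more than $k$ leaves. Thus $G_0(k)=k$ and $G_1(k)=G(k)$. Adding two trees multiplies $\log G_m(k)$ by a factor of order $k$.

\begin{lemma}\label{lem:many}
Let $m,k\ge2$, $B=G_{m-2}(k)$ and $M=2m^2B+m+1$. Then
\[\text{\rm(i)}\quad G_m(3k)\ge B^k,\qquad\qquad\text{\rm(ii)}\quad G_m(k)\le(2M)^{2^m(2k+1)}.\]
\end{lemma}
\begin{proof}
(i) Take trees $U_1,\dots,U_{m-2}$ on $[B]=\{1,\dots,B\}$ with no common chain longer than $k$, and root them arbitrarily. Let $U_{m-1}$ and $U_m$ be the rooted caterpillars in which $1,\dots,B$ is a left comb and a right comb, respectively. Let $V_i^0$ be a single leaf, and obtain $V_i^t$ from $U_i$ by replacing each leaf with a copy of $V_i^{t-1}$. Its leaf set is $[B]^t$, ordered lexicographically. The $B$ copies are blocks in the sense of Observation~\ref{obs:blocks}, in all $m$ trees.

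We show by induction on $t$ that common left combs and common right combs of $V_1^t,\dots,V_m^t$ have at most $t+1$ leaves, and that common chains have at most $k+2t$. This is clear for $t=0$. For $t\ge1$, a common left comb has at most $t$ leaves in its first block. In $V_m^t$, the least common ancestor of leaves from blocks $p<p'$ lies above every block from $p$ onward. So the comb ends with its first leaf outside that block. Right combs are handled in the same way using $V_{m-1}^t$.

Chains within one block are covered by induction. If a common chain meets several blocks, then these blocks form a common chain of $U_1,\dots,U_{m-2}$, so there are at most $k$ of them. By Observation~\ref{obs:blocks} the chain has at most $t+(k-2)+t$ leaves. Taking $t=k$ proves (i).

(ii) Let $T_1,\dots,T_m$ have $n$ ordered leaves and no common chain longer than $k$. Root the trees. After mirroring some of them and restricting to $n'\ge n^{1/2^m}$ leaves, we may assume that every leaf ordering is the given order.

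We claim that every set $Y$ of at least $2M$ leaves has a subset $Y'$ with $|Y'|\ge|Y|/(2M)$ and a leaf $x\in\{\min Y,\max Y\}$ that is below $\lca(Y')$ in none of the trees. Cut $Y$ into $M$ intervals, each with at least $\floor{|Y|/M}\ge2$ leaves, and suppose that none of them can serve as $Y'$. Then for each interval $I$ there are $i,j$ such that $\min Y$ is below $\lca(I)$ in $T_i$ and $\max Y$ is below $\lca(I)$ in $T_j$. If $i=j$, then $\lca(I)=\lca(Y)$ in $T_i$, which happens for at most one interval per tree. Hence some $2B+1$ intervals $J_1<\dots<J_{2B+1}$ have the same pair $(i,j)$ with $i\ne j$.

In $T_i$, the clade of the left child of $\lca(J_t)$ contains $\min Y$ and $\min J_t$, but not $\max J_t$. So it contains $J_1,\dots,J_{t-1}$ and misses $J_{t+1},\dots,J_{2B+1}$. One leaf from each of $J_1,J_3,\dots,J_{2B+1}$ therefore gives a left comb of $T_i$. By symmetry the same leaves form a right comb of $T_j$. Among these $B+1$ leaves, the other $m-2$ trees have a common chain longer than $k$, and it is also a chain of $T_i$ and $T_j$. This contradiction proves the claim.

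If $n'\ge(2M)^{2k+1}$, we can apply the claim $2k+1$ times, each time replacing $Y$ by $Y'$. Among the leaves $x$ obtained, $k+1$ are maxima or $k+1$ are minima. They form a common left comb or a common right comb, which is impossible. Hence $n'<(2M)^{2k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Put $g_{2d-1}(k)=k^d$ and $g_{2d}(k)=k^d\log k$. Starting from $G_0(k)=k$ and Theorem~\ref{thm:cat}, Lemma~\ref{lem:many} gives $\log G_m(k)=\Theta(g_m(k))$ for every $m\ge0$ as $k\to\infty$. It suffices to show that $\log N_r(k)=\Theta(g_{r-1}(k))$ for $r\ge2$, since inverting this relation gives the theorem.

Adding a caterpillar to $r-1$ trees shows that $N_r(k)\ge G_{r-1}(k)$. For the other direction, let $N^*(k)$ be the largest number of leaves of $r$ rooted trees with the same leaf ordering and $\mast\le k$. Then $N_r(k)\le N^*(k)^{2^{r-1}}$ and $N^*(1)=1$. A tree of height $h$ restricts to a caterpillar on $h+1$ leaves, so each of the $r$ trees has height less than $G_{r-1}(k)$. For $k\ge2$, Observations~\ref{obs:system} and~\ref{obs:pairs} give
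\[N^*(k)\le3\,G_{r-1}(k)^r\,N^*(\floor{k/2}).\]
Since $g_{r-1}(\floor{k/2})\le g_{r-1}(k)/2$, taking logarithms and summing a geometric series yields $\log N^*(k)=O(g_{r-1}(k))$.
\end{proof}

\end{document}
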